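\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\title[Smoothing without uniqueness]{Smoothing effect without uniqueness for nonlocal conservation laws with repulsive kernels in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonlocal conservation laws on $\R^d$, $d\ge2$, driven by Newtonian repulsion with a smooth nonnegative angular weight. Every compactly supported probability measure generates a solution bounded by $1/t$. In one dimension this smoothing effect selects a unique, stable solution. We prove that in higher dimensions the selection fails for an $L^1$-open and dense set of weights. For every $p<\infty$, and for an open dense set of the weights supported in a given convex cone, a dense set of data in $L^p$ generate a continuum of solutions bounded by $1/t$. The range of $p$ is optimal. Without the restriction on the support the same holds for $p<d$, in particular for odd kernels arbitrarily close to the Newtonian one. All these solutions are limits of regularised deterministic particle systems. The proof uses no forcing and no spectral instability.
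\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the nonlocal conservation law
\begin{equation}\label{eq:main}
\partial_t\rho+\dive\big(\rho\,(V_g*\rho)\big)=0,\qquad V_g(x)=g\Big(\frac{x}{|x|}\Big)\frac{x}{|x|^d},\qquad x\in\R^d,\ t>0 .
\end{equation}
The \emph{angular weight} $g$ is subject to the assumptions
\begin{itemize}
\item[(G1)] $g\in C^\infty(\Sp)$;
\item[(G2)] $g\ge0$ and $\int_{\Sp}g=1$.
\end{itemize}
We denote by $\G$ the set of such weights, with the distance of $L^1(\Sp)$. Given a closed convex cone $\Gamma\neq\R^d$ with nonempty interior, $\G_\Gamma\subset\G$ is the set of \emph{one-sided} weights, defined by
\begin{itemize}
\item[(G3)] $\supp g\subset\Gamma$.
\end{itemize}
By (G2) the interaction is purely repulsive. Under (G3), an individual at $x$ reacts only to the mass in its cone of vision $x-\Gamma$. In the plane, repulsion inversely proportional to the distance and weighted by the angle of vision is a basic ingredient of the crowd model of \cite{CPT}. See \cite{EFR} for anisotropic models of swarms. A constant weight gives the repulsive Newtonian flow, which describes vortices in superconductors when $d=2$.

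All these kernels satisfy $\dive V_g=\delta_0$. Hence $\dot\rho=-\rho^2$ along characteristics, and one obtains the measure-to-$L^\infty$ smoothing effect
\begin{equation}\label{eq:smoothing}
\|\rho(\cdot,t)\|_{L^\infty}\le 1/t .
\end{equation}

For $d=1$ the one-sided kernel is $-\mathbf 1_{(-\infty,0)}$. Up to a constant drift, this is the model case of Di Francesco, Fagioli and Radici \cite{DFR}. They showed that weak solutions with measure data need not be unique, but that exactly one of them is bounded for positive times. This \emph{dissipative measure solution} is stable in the Wasserstein distances and is the limit of a deterministic particle scheme. Related one-dimensional results are \cite{BCDP}, for the symmetric Newtonian kernel, and \cite{LP}, for local conservation laws. We ask whether the smoothing effect remains a selection principle when $d\ge2$.

In several dimensions, measure data are well understood for Lipschitz kernels \cite{CL}, which do not regularise. For $BV$ kernels we refer to \cite{CCS}. For the Newtonian kernel, existence with the bound \eqref{eq:smoothing} and uniqueness of bounded solutions are known \cite{LZ,BLL,SV}, see also \cite{Du}, and the particle limit towards regular solutions is proved in \cite{Se}. These uniqueness results follow Yudovich's argument \cite{Yu}, which requires $\|\rho(\cdot,t)\|_{L^\infty}$ to be integrable in time. The bound \eqref{eq:smoothing} misses this condition by a logarithm.

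Our main result is that the gap cannot be closed. In every dimension $d\ge2$, uniqueness fails for an open dense set of weights and a dense set of data. Neither the sign of the interaction, nor its one-sidedness, nor the absence of atoms in the datum restores it.

The datum is a sum of rescaled copies of one configuration, which we call \emph{stages}. They accumulate at a point, and smaller stages evolve faster. Each stage contains a cloud of thin plates. The repulsion of the cloud of the preceding stage lifts these plates slightly. At a prescribed time, a set of distant bars jumps to the heights that the plates would have without this lift. A peak of $g$, of arbitrarily small mass, then lets each bar push away whatever is aligned with it. So a cloud stays if the preceding one has stayed, and leaves if the preceding one has left. Since there is no first stage, both alternatives occur.

Passing a signal from arbitrarily small scales to scale one is not a new idea. It underlies the non-uniqueness theorem of Coiculescu and Palasek for the Navier--Stokes equations \cite{CP}. It also underlies the recent works of Coiculescu \cite{Co}, Hou, Qin, Song and Zhang \cite{HQSZ}, and Choi \cite{Ch}, which remove the force from Vishik's theorem \cite{Vi} for the planar Euler equations. The latter are the closest results that we know. They amplify the signal by vortex instabilities acting over many turnover times. This is not available for \eqref{eq:main}, where by \eqref{eq:smoothing} a density $\rho$ survives only for a time of order $1/\rho$. The switch described above replaces the instability, and its analysis needs only bounds on displacements.

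\medskip
The paper is organised as follows.
\begin{itemize}
\item Section \ref{sec:prelim} contains the basic estimates and the notion of solution. The main result is Theorem \ref{thm:main}, and its consequence for particle approximations is Theorem \ref{thm:DPA}.
\item In Section \ref{sec:datum} we construct the stages.
\item In Section \ref{sec:proof} we prove Theorem \ref{thm:main}. The switch is analysed in Proposition \ref{prop:switch}.
\item In Section \ref{sec:DPA} we prove Theorem \ref{thm:DPA}. Standard facts on bounded solutions are proved in Appendix \ref{app}.
\end{itemize}

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{The velocity field as an average over lines}
We define $V_g$ by \eqref{eq:main} for every $g\in L^1(\Sp)$. Let $\mu\ge0$ be a bounded, compactly supported Borel function. In polar coordinates,
\begin{equation}\label{eq:rays}
V_g*\mu(x)=\int_{\Sp}g(\omega)\,\omega\int_0^\infty\mu(x-s\omega)\,ds\,d\omega .
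\end{equation}
Thus the velocity is an average of one-dimensional one-sided velocities. For $g\in\G$, splitting the convolution at the optimal radius gives
\begin{equation}\label{eq:interp}
\|V_g*\mu\|_\infty\le C_d\|g\|_\infty\|\mu\|_1^{1/d}\|\mu\|_\infty^{1-1/d}.
\end{equation}
Subscripts $1,2$ on vectors denote components. If $\mu$ is supported in a slab $\{x_2\in I\}$, where $I$ is an interval, then \eqref{eq:rays} gives
\begin{equation}\label{eq:slab}
\|(V_g*\mu)_2\|_\infty\le |I|\,\|\mu\|_\infty .
\end{equation}
For $\Lambda,\Theta>0$, both \eqref{eq:main} and \eqref{eq:smoothing} are invariant under
\begin{equation}\label{eq:scaling}
\rho(x,t)\mapsto\Theta^{-1}\rho(x/\Lambda,t/\Theta).
\end{equation}
We may therefore work with arbitrary finite mass and normalise it at the end.

\subsection{Bounded data}
Let $V_g^\lambda=V_g*\varphi_\lambda$, where $\varphi_\lambda$ is a standard nonnegative mollifier supported in the ball of radius $\lambda$.

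\begin{prop}\label{prop:bounded}
Let $g\in\G$, and let $\rho_0\ge0$ be bounded with compact support. Then \eqref{eq:main} has a unique weak solution $\rho\in L^\infty([0,\infty);L^1\cap L^\infty)$, $\rho\ge0$, with datum $\rho_0$. The field $v=V_g*\rho$ is bounded and log-Lipschitz, its flow $X_t$ consists of homeomorphisms, and $\rho(t)=(X_t)_\#\rho_0$. For $0\le f\le\rho_0$, the measure $(X_t)_\#f$ has the density $f(\cdot,t)$ given by
\begin{equation}\label{eq:density}
f(X_t(x),t)=\frac{f(x)}{1+t\rho_0(x)} .
\end{equation}
Uniqueness also holds backward in time. The solutions with kernel $V_g^\lambda$ converge to $\rho$ as $\lambda\to0$ in the Wasserstein distance $\mathcal W_1$, locally uniformly in time.
\end{prop}

We always use the Borel representatives defined everywhere by \eqref{eq:density}. The maximum of each transported part of the datum is then non-increasing, and the sum of all parts is at most $1/t$.

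\subsection{Dissipative measure solutions: the non-uniqueness theorem}
The following is the definition of \cite{DFR}, with the smoothing effect imposed in its sharp form.

\begin{defn}
A \emph{dissipative measure solution} with datum $\rho_0$ is a narrowly continuous curve $\rho(t)$, $t\ge0$, of finite nonnegative measures which satisfies $\rho(0)=\rho_0$, obeys \eqref{eq:smoothing} for all $t>0$, and solves \eqref{eq:main} in distributions on $\R^d\times(0,\infty)$.
\end{defn}

\begin{prop}\label{prop:compact}
Let $g\in\G$. Let $\rho_0^k\ge0$ be bounded functions, supported in a fixed ball, which converge narrowly to $\rho_0$. Along a subsequence, their solutions converge narrowly, locally uniformly in time, to a dissipative measure solution with datum $\rho_0$. The supports are bounded uniformly in $k$, locally in time.
\end{prop}

Let $1<p<\infty$, and let $\mathcal D_p$ be the set of compactly supported probability densities in $L^p(\R^d)$, with the $L^p$ distance. We call $\rho_0\in\mathcal D_p$ a \emph{branching datum} if it generates a continuum of dissipative measure solutions such that
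\begin{itemize}
\item[(a)] any two of them differ at every positive time;
\item[(b)] each satisfies $\|\rho(t)\|_p\le\|\rho_0\|_p$ for all $t$;
\item[(c)] each is a limit, as in Proposition \ref{prop:compact}, of bounded solutions whose data converge to $\rho_0$ in $\mathcal D_p$.
\end{itemize}
Let $\mathcal N_p$ be the set of $g\in\G$ for which the branching data are dense in $\mathcal D_p$.

\begin{thm}[Non-uniqueness of dissipative measure solutions]\label{thm:main}
Let $d\ge2$.
\begin{itemize}
\item[(i)] For every $1<p<\infty$ and every closed convex cone $\Gamma\ne\R^d$ with nonempty interior, $\mathcal N_p$ contains an open dense subset of $\G_\Gamma$.
\item[(ii)] For every $1<p<d$, $\mathcal N_p$ contains an open dense subset of $\G$. The even weights in this subset are dense among the even weights of $\G$.
\end{itemize}
\end{thm}

\begin{rem}
\emph{By Proposition \ref{prop:bounded}, part (i) is false for $p=\infty$. By (a) and (c), the solution map for bounded data has no continuous extension to $\mathcal D_p$, even with the narrow topology on the solutions. In particular, for these weights there is no Wasserstein stability estimate like that of \cite{DFR}.}
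\end{rem}

\begin{rem}[Limits of the result]
\emph{The weights produced by the proof have a high, narrow peak of small mass. The constant weight and the normalised indicator of a cone are $L^1$-limits of such weights, but the theorem does not decide uniqueness for these two weights themselves. We do not know whether (ii) holds for $p\ge d$.}
\end{rem}

\subsection{Deterministic particle approximation: lack of selection}
Consider the regularised particle system
\begin{equation}\label{eq:particles}
\dot x_i=\frac1N\sum_{j=1}^NV_g^{\lambda_N}(x_i-x_j),\qquad \rho^N(t)=\frac1N\sum_{i=1}^N\delta_{x_i(t)} .
\end{equation}

\begin{thm}\label{thm:DPA}
Let $\rho_0$ be a branching datum, and let $\rho^{(1)},\rho^{(2)}$ be two of the solutions in (a)--(c). There are a sequence $\lambda_N\to0$ and two sequences of initial configurations for which $\rho^N$ converges to $\rho^{(1)}$ and to $\rho^{(2)}$, respectively, in $\mathcal W_1$, locally uniformly on $[0,\infty)$.
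\end{thm}

\section{Construction of the stages}\label{sec:datum}

\subsection{The weights}
Fix $g_0\in\G$ and $\beta\in(0,d)$. We use orthonormal coordinates $x=(x_1,x')=(x_1,x_2,x'')$ in which $g_0$ does not vanish identically on $\{\omega_2>0\}$. We call $x_2$ the \emph{height}. The variable $x''$ is absent if $d=2$. For small $\eta,\delta>0$ we consider any $g\in\G$ of the form
\begin{equation}\label{eq:g}
g=(1-\eta)g_0+\eta\zeta+\tilde g,\qquad \|\tilde g\|_{L^1}\le\delta .
\end{equation}
Here $\zeta\in\G$ is supported in the two caps $\{|\omega\mp e_1|\le\delta\}$, and its mass $\zeta_+$ in the cap around $e_1$ is at least $1/2$. We treat two cases together:
\begin{itemize}
\item[(A)] $\beta>1$;
\item[(B)] $g$ and $g_0$ vanish on $\{\omega_2<0\}$.
\end{itemize}

Let $W=(V_{g_0})_2$. Choose a point $z$ with $z_2=1$ and a number $0<a\le1/(40\sqrt d)$ such that $W>0$ on $z+[-6a,6a]^d$. We write $C_0$ for constants depending only on $d,g_0,z,a$. Then
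\begin{equation}\label{eq:W}
x_2W(x)\ge0,\qquad |W(x)|\le C_0|x_2|\,|x|^{-d},\qquad|\nabla W(x)|\le C_0|x|^{-d}.
\end{equation}
For $x_2\ge3/4$ define the bounded Lipschitz function
\[
\Phi(x')=\int_{|y'-z'/2|_\infty\le a}\int_\R W(s,x'-y')\,ds\,dy' .
\]
Since $W$ is homogeneous, we can fix $c_0\in(0,1)$ such that
\begin{equation}\label{eq:c0}
W\ge2c_0\ \text{ on }z+[-6a,6a]^d,\qquad \Phi(x')\ge c_0\ \text{ for }|x'-z'|_\infty\le2a .
\end{equation}

\subsection{The parameters}
We choose a number $\Lambda\ge100$, an integer $m$ and a constant $C_1$, in this order. Each is large in terms of $C_0,c_0,\beta$ and of the preceding ones. The precise requirements appear in Lemma \ref{lem:plates} and Proposition \ref{prop:switch}. Set
\[
\Theta=\Lambda^\beta,\quad\gamma=\Lambda^{d-\beta},\quad\sigma=\frac{c_0}{12\gamma},\quad \eps=\frac{\sigma}{8C_1},\quad u=\frac{2C_1\Theta+5}{c_0},\quad M=\frac{48\Lambda^2}{\eps},\quad\eps'=\frac1{12M}.
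\]
In particular we assume $\Theta,\gamma\ge2$, and $\Theta\ge2\Lambda$ in case (A). All other parameters depend on $\eta$. With $q=d/(d-\beta)>1$, let
\[
\theta=\eta^{9dq},\quad\tau=\Theta\theta,\quad\ell=M\eta^{-2},\quad L=\frac{\eta^{-4}}{\theta},\quad w=\zeta_+\eta L,\quad R=L^{9dq},\quad\delta=R^{-2},
\]
and let $t_1=\theta$, $t_2=(1+\eps)\theta$.

Constants $C$ may depend on everything fixed before $\eta$. The symbol $o(\cdot)$ refers to $\eta\to0$. It is uniform in $\zeta$, in $\tilde g$, in the admissible data defined below, and in all points and times under consideration. We always take $\eta$ sufficiently small. Note that $w\theta=\zeta_+\eta^{-3}$, so $\ell=o(w\theta)$ and $1/\theta=o(w)$. Since $\Lambda^d=\gamma^q$,
\begin{equation}\label{eq:k}
\Lambda^k+\Theta^k\le CY^q\quad\text{if $k$ is the least integer with $\gamma^k\ge Y$, where $Y\geq1$.}
\end{equation}

\subsection{The stages}
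Stage $0$ has four pieces.

\smallskip\noindent\emph{The cloud $P$.} Divide $z+[-a,a]^d$ into $m^d$ cubes of side $\varrho=2a/m$. In the $j$-th cube choose a point $z^j$ within $\varrho/8$ of the centre, in such a way that the heights $h_j=z^j_2$ are all different. These points do not depend on $\eta$. The $j$-th \emph{plate} is
\[
\{|x_i-z^j_i|\le\varrho/8\ \text{ for }i\ne2,\quad h_j\le x_2\le h_j+\sigma\theta\}.
\]
It carries the mass $m^{-d}$, uniformly distributed, so its density is at most $C_0/(m\sigma\theta)$. The cloud $P$ is the sum of the plates and has mass one. Put
\begin{equation}\label{eq:b}
b_j=m^{-d}\sum_{i\ne j}W(z^j-z^i)+m^{-d}\sum_{n\ge1}\gamma^n\sum_iW(z^j-\Lambda^nz^i).
\end{equation}
In case (A) the series converges because $\gamma\Lambda^{1-d}=\Lambda/\Theta\le1/2$. In case (B) it vanishes. Thus $|b_j|\le C_0\le C_1$.

\smallskip\noindent\emph{The bars $T$.} The function $T$ equals $\eta/\theta$ on the union over $j$ of the \emph{bars}
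\[
\Big\{|x_1+R|\le\ell,\quad|x''-z''|_\infty\le2a,\quad -2\sigma\le\frac{x_2-h_j}{\theta}-b_j+u\,\Phi(h_j,x'')\le4\sigma\Big\}.
\]

\smallskip\noindent\emph{The shuttles $F$.} The function $F$ equals $uw\theta$ on the two boxes
\[
\{0\le x_1+R+wt_i\le1,\quad|x'-z'/2|_\infty\le a\},\qquad i=1,2 .
\]

\smallskip\noindent\emph{The engine $E$.} This is the indicator of $\{-2L\le x_1+R\le-L,\ |x'-z'/2|_\infty\le3a\}$.

\smallskip
We call $D=T+F+E$ the \emph{driver}. The engine will move the shuttles with speed $w$. The first shuttle passes under the bars at time $t_1$ and lifts them to their working position. The second passes at time $t_2$ and lifts them out of the way.

The four pieces are disjoint. The cloud and the bars lie at heights in $[0.97,1.03]$, and the other two pieces at heights in $[0.42,0.58]$. By inspection, each piece $\mu\in\{P,T,F,E\}$ satisfies
\begin{equation}\label{eq:sizes}
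\begin{gathered}
\|\mu\|_\infty\le C/\theta,\qquad \|\mu\|_1+(1+\|\mu\|_\infty)\diam\supp\mu\le CL,\\
\|\mu\|_1^{1/d}\|\mu\|_\infty^{1-1/d}\le C\eta^{-3}\theta^{1/d-1}\le CL .
\end{gathered}
\end{equation}

Let $S\mu(x)=\Theta^{-1}\mu(x/\Lambda)$. \emph{Stage $n\in\mathbb Z$} consists of $S^nP$ and $S^nD$. The operator $S$ multiplies lengths by $\Lambda$, times by $\Theta$, masses by $\gamma$ and velocities by $\Lambda/\Theta$. Different stages lie at different heights.

A datum is \emph{admissible} if it has the form
\begin{equation}\label{eq:adm}
\rho_0=S^{n_+}f+\sum_{n\in\mathcal I}S^nP+\sum_{n\in\mathcal J}S^nD .
\end{equation}
Here $n_+\ge0$, the sets $\mathcal I,\mathcal J\subset\{n\le n_+\}$ are finite, and the \emph{background} $f\ge0$ is bounded, has compact support, and satisfies
\begin{equation}\label{eq:f}
\|f\|_\infty(L+\diam\supp f)\le\eta\ \text{ in case (A)},\qquad\supp f\subset\{x_2\ge\Lambda\}\ \text{ in case (B)}.
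\end{equation}
Condition \eqref{eq:f} passes from $f$ to $Sf$. If $\rho_0$ is admissible and $n\le n_+$, then $S^{-n}\rho_0$ is admissible. By \eqref{eq:scaling}, every result on stage $0$ therefore applies to stage $n$ after rescaling.

\section{Non-uniqueness of dissipative measure solutions}\label{sec:proof}

Let $\rho_0$ be admissible, and let $\rho$ and $v$ be its solution and velocity. We denote by $P_n,D_n,T_n,F_n,E_n$ the parts of stage $n$ transported by the flow. They are zero if absent from \eqref{eq:adm}. Throughout this section $0\le t\le\tau$.

Define the \emph{visible part} $\tilde\rho$ to be $\rho$ in case (A), and $\sum_{n\le0}(P_n+D_n)$ in case (B). In case (B) we have $v_2\ge0$. The background and the stages $n\ge1$ then remain in $\{x_2>4\}$, and they exert no force below that height. So in both cases
\begin{equation}\label{eq:visible}
v=\tilde v:=V_g*\tilde\rho\qquad\text{on }\{x_2\le4\}.
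\end{equation}
From now on, sums over $n$ run over visible stages only. Let $\mathcal L(t)$ be the supremum of the integrals of $\tilde\rho(\cdot,t)$ over straight lines, and put
\[
A(t)=\int_0^t\|\tilde v'\|_\infty,\qquad B(t)=\int_0^t\|\tilde v\|_\infty ,
\]
where $\tilde v'=(\tilde v_2,\dots,\tilde v_d)$. By \eqref{eq:rays} and \eqref{eq:g},
\begin{equation}\label{eq:split}
|V_\zeta*\tilde\rho|\le\mathcal L,\qquad|(V_\zeta*\tilde\rho)'|\le\delta\mathcal L,\qquad|V_{\tilde g}*\tilde\rho|\le\delta\mathcal L .
\end{equation}

The first lemma controls all stages, including the small ones whose shape has long been lost.

\begin{lem}\label{lem:global}
We have
\[
B(\tau)\le CL\theta^{1/d},\qquad\delta\int_0^\tau\mathcal L=o(\theta),\qquad\int_0^\tau\|V_{g_0}*\tilde\rho\|_\infty=o(1),\qquad A(\tau)=o(1).
\]
\end{lem}

\begin{proof}
We work on the largest subinterval of $[0,\tau]$ on which $A\le1$. The last estimate will show that it is all of $[0,\tau]$. On this interval the visible mass moves with velocity $\tilde v$, by \eqref{eq:visible}, so its displacement is at most $B(t)$.

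Fix $t>0$, and let $n_t\le0$ be the integer with $\Theta^{n_t-1}<t\le\Theta^{n_t}$. For $n\le0$ we have $\Lambda^n\le\Theta^{n/d}$. Therefore
\begin{equation}\label{eq:sum}
\Lambda^{n_t}\le Ct^{1/d},\qquad\sum_{n\ge n_t}(\Lambda/\Theta)^n\le Ct^{1/d-1}.
\end{equation}
Let $\nu$ be the least integer with $\Lambda^\nu\ge R$, so that $\nu\le C|\log\eta|$. We bound line integrals using \eqref{eq:sizes} and $\tilde\rho\le1/t$.
\begin{itemize}
\item A stage $n\ge n_t$ contributes at most $CL(\Lambda/\Theta)^n+CB\min\{\Theta^{-n}/\theta,1/t\}$.
\item A stage with $n_t-\nu\le n<n_t$ contributes at most $C(L\Lambda^n+B)/t$.
\item All the remaining stages lie in one ball of radius $2\Lambda^{n_t}+B$. Together they contribute at most $C(\Lambda^{n_t}+B)/t$.
\item The background, if visible, contributes at most $\eta(1+2B/L)$.
\end{itemize}
Summing, we find
\begin{equation}\label{eq:line}
\mathcal L(t)\le CLt^{1/d-1}+C|\log\eta|\,B(t)/t .
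\end{equation}
Now apply \eqref{eq:interp} to the background, to each piece of each stage $n\ge n_t$, and to the sum of all stages $n<n_t$. With \eqref{eq:sizes} and \eqref{eq:sum} this gives $\|V_{g_0}*\tilde\rho\|_\infty\le CLt^{1/d-1}$. Since $\eta|\log\eta|\to0$, it follows from \eqref{eq:split} and \eqref{eq:line} that
\[
\dot B\le\|V_{g_0}*\tilde\rho\|_\infty+2\eta\mathcal L\le CLt^{1/d-1}+\frac{B}{2d\,t}.
\]
The velocity is bounded, so $t^{-1/(2d)}B(t)\to0$ as $t\to0$. Integration gives $B(t)\le CLt^{1/d}$. Then \eqref{eq:line} yields $\delta\int_0^\tau\mathcal L\le C|\log\eta|LR^{-2}=o(\theta)$.

For the third estimate, let $k$ be the least integer with $\gamma^k\ge\eta^{-5}$. We apply \eqref{eq:interp} as before, but split the stages at $-k$. By \eqref{eq:k} and \eqref{eq:sizes},
\[
\int_0^\tau\|V_{g_0}*\tilde\rho\|_\infty\le C\tau+C\Theta^k\eta^{-3}\theta^{1/d}+C(L\gamma^{-k}\tau)^{1/d}\le C\eta^{4q-3}+C\eta^{1/d}.
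\]
The bound on $A$ now follows from \eqref{eq:split}.
\end{proof}

Consequently, a trajectory which visits $\{x_2\le2\}$, or carries visible mass, moves by $o(1)$ in $x'$ and by $o(L)$ in $x_1$. In particular, stages $n<0$ stay below the height $1/5$, and a stage $n>0$ stays above the height $\Lambda^n/5$. Moreover, for visible stages,
\begin{equation}\label{eq:location}
\supp P_n\subset\{|x_1|\le C_0\Lambda^n+L/2\},\qquad\supp D_n\subset\{|x_1+R\Lambda^n|\le2L\Lambda^n+L\}.
\end{equation}
We introduce the regions
\begin{gather*}
Z=\{|x_1|\le2R,\ 1/4\le x_2\le2\},\qquad Z^+=Z\cap\{x_2\ge3/4\},\qquad Z_P=Z^+\cap\{|x_1|\le L\},\\
Z_T=Z^+\cap\{|x_1+R|\le L/2\},\qquad Z_F=\{|x_1+R|\le L/2,\ |x'-z'/2|_\infty\le2a\}.
\end{gather*}
The parts $P_0$, $T_0$, $F_0$ remain in $Z_P$, $Z_T$, $Z_F$, respectively. The separation of the heights gives, on $Z^+$,
\begin{equation}\label{eq:clouds}
0\le W*P_n\le C_0\gamma^n\quad(n<0),\qquad|W*P_n|\le C_0(\Lambda/\Theta)^n\quad(n>0).
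\end{equation}
A \emph{beam} from $x$ is a half-line $\{x-s\omega:s\ge0\}$ with $\omega\in\supp\zeta$.

\begin{lem}\label{lem:local}
A beam from $x\in Z$ meets no visible stage other than stage $0$. If it meets stage $0$ at $y$, then $|y'-x'|=o(\theta)$. Moreover, there are functions $r_1(t)$ and $r_2(t)$, with $\int_0^\tau r_1=o(1)$ and $\int_0^\tau r_2=o(\theta)$, such that
\begin{align}
|v_1-\eta\,(V_\zeta*(P_0+D_0))_1|&\le r_1&&\text{on }Z,\label{eq:v1}\\
\Big|v_2-(1-\eta)\sum_nW*P_n\Big|&\le r_2&&\text{on }Z_P,\label{eq:v2P}\\
|v_2-(1-\eta)\,W*(T_0+F_0)|&\le r_2&&\text{on }Z_T.\label{eq:v2T}
\end{align}
\end{lem}

\begin{proof}
If the beam meets stage $n$ at $y$, then $|y_1-x_1|\le4R\max\{1,\Lambda^n\}$. Since $\delta=R^{-2}$, we get $|y'-x'|\le8R^{-1}\max\{1,\Lambda^n\}$. For $n\ne0$ this contradicts the separation of the heights. For $n=0$ the bound is $o(\theta)$. The line integrals of a visible background are at most $3\eta$. So \eqref{eq:v1} follows from Lemma \ref{lem:global} and \eqref{eq:split}.

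Next, $|v_2-(1-\eta)W*\tilde\rho|\le2\delta\mathcal L$ on $Z$. Since $\tau=\Theta\theta$, it suffices to show that the parts of $W*\tilde\rho$ omitted in \eqref{eq:v2P} and \eqref{eq:v2T} are $o(1)$. For the background this follows from \eqref{eq:interp} and \eqref{eq:f}.

Let $k$ be the least integer with $\gamma^k\ge L^2$. By \eqref{eq:k}, $R\Lambda^{-k}\ge L^3$. The drivers with $n<-k$ have total mass at most $C/L$, and their distance from $Z^+$ is at least $1/2$. For $n\ge-k$, \eqref{eq:location} shows that $D_n$ is at distance at least $R\Lambda^n/2$ from $Z_P$, and also from $Z_T$ if $n\ne0$. These drivers contribute at most
\[
C\sum_{n\ge-k}L\gamma^n(R\Lambda^n)^{1-d}\le CL^{-2}.
\]
This proves \eqref{eq:v2P}.

On $Z_T$ we must also bound the clouds and the engine $E_0$. The distance from $P_n$ to $Z_T$ is at least $C^{-1}\max\{R,\Lambda^n\}$, and $\sum_n\gamma^n\max\{R,\Lambda^n\}^{1-d}\to0$ by dominated convergence. The engine $E_0$ is at distance at least $L/3$ from $Z_T$, and the heights differ by at most $2$. By \eqref{eq:W} it contributes at most $CL^{1-d}$.
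\end{proof}

We now describe the motion in the direction $x_1$.

\begin{lem}\label{lem:horizontal}
\begin{itemize}
\item[(i)] On $Z^+$ we have $|v_1|\le C/\theta+r_1$.
\item[(ii)] Along a trajectory $X(t)$ of the cloud $P_0$,
\[
X_1(t)=X_1(0)+\int_0^t\Psi+o(1),\qquad\Psi(t):=\eta\,(V_\zeta*T_0)_1(X(t),t)\in[0,3M/\theta].
\]
Moreover $\Psi(t)=0$ if the height of $X(t)$ differs by at least $\sigma\theta/2$ from that of every point of $\supp T_0(\cdot,t)$.
\item[(iii)] If $0\in\mathcal J$, then $|v_1-w|\le o(w)+r_1$ on $Z_F$.
\end{itemize}
\end{lem}

\begin{proof}
Of the pieces of stage $0$, a beam from $Z^+$ can meet only $P_0$ and $T_0$. Put $B^+(t)=\int_0^t\sup_{Z^+}|v_1|$. The integrals of $P_0$ and $T_0$ over such a beam are at most
\[
\frac C\theta(1+B^+)\qquad\text{and}\qquad(1+o(1))\frac\eta\theta(2\ell+2B^+),
\]
respectively. Since $\eta^2\ell=M$, \eqref{eq:v1} and Gronwall's lemma give $B^+(\tau)\le C$, and (i) follows. The contribution of $P_0$ to \eqref{eq:v1} is then at most $C\eta/\theta$, whose integral in time is $o(1)$. The contribution of $T_0$ is at most $3M/\theta$. It is nonnegative on $Z_P$, because $T_0$ lies to the left of $Z_P$. The last claim in (ii) follows from Lemma \ref{lem:local}.

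A beam from $Z_F$ can meet only $E_0$ and $F_0$. The integral of $F_0$ over it is at most $C\eta^{-3}(\eta^{-3}+B(\tau))=o(L)$. If $\omega$ is near $-e_1$, the beam misses $E_0$. If $\omega$ is near $e_1$, the integral of $E_0$ is at most $(1+o(1))(L+2B(\tau))$. In this case, every point of the beam with
\[
-2L+B(\tau)\le y_1+R\le-L-B(\tau)
\]
comes from a point of the initial engine, since $A(\tau)=o(1)$. By \eqref{eq:density}, $E_0\ge1/(1+2\tau)$ at such points. So the integral of $E_0$ is $(1+o(1))L$, and (iii) follows from \eqref{eq:rays} and \eqref{eq:v1}.
\end{proof}

Each shuttle gives the bars an almost instantaneous vertical jump of known size.

\begin{lem}\label{lem:bars}
Let $0\in\mathcal J$, and let $X(t)$ be any trajectory with $|X_1(0)+R|\le2\ell$ and $0.9\le X_2(0)\le1.1$. Then
\begin{equation}\label{eq:jump}
X_2(t)=X_2(0)+u\theta\,\Phi(X'(0))\big(\chi_1(t)+\chi_2(t)\big)+o(\theta).
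\end{equation}
The functions $\chi_i$ depend on the trajectory and take values in $[0,1]$. They satisfy $\chi_i=0$ for $t\le t_i-\eps'\theta$ and $\chi_i=1$ for $t\ge t_i+\eps'\theta$.
\end{lem}

\begin{proof}
The trajectory remains in $Z_T$. Let $Y(t)$ be a trajectory of the $i$-th shuttle, and put $s(t)=X_1(t)-Y_1(t)$. By Lemma \ref{lem:horizontal},
\begin{equation}\label{eq:s}
|\dot s+w|\le o(w)+2r_1,\qquad s(t)=w(t_i-t)+o(w\theta).
\end{equation}
Let $\psi$ be continuous, with $0\le\psi(s)\le C(1+|s|)^{-d}$. We multiply the first relation by $\psi(s(t))$ and integrate. Since $s(0)\to+\infty$, we obtain
\[
w\int_0^t\psi(s(t'))\,dt'=\int_{s(t)}^\infty\psi+o(1).
\]
Take $\psi=W(\cdot,X'(0)-Y'(0))$. By \eqref{eq:W} and $A(\tau)=o(1)$,
\[
|W(X(t)-Y(t))-\psi(s(t))|\le o(1)\,(1+|s(t)|)^{-d}.
\]
The same formula, applied to $(1+|s|)^{-d}$, controls this error. Hence
\[
w\int_0^tW(X-Y)\,dt'=\int_{s(t)}^\infty W(s,X'(0)-Y'(0))\,ds+o(1).
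\]
By \eqref{eq:s}, the last integral is $o(1)$ for $t\le t_i-\eps'\theta$. For $t\ge t_i+\eps'\theta$ it is within $o(1)$ of the integral over $\R$. We now integrate over the initial shuttles, whose density is $uw\theta$. This shows that $F_0$ contributes the main term of \eqref{eq:jump}, up to $o(\theta)$.

By \eqref{eq:v2T}, it remains to bound $W*T_0$. Let $H(t)$ be the largest vertical displacement of a point of the bars. Applying \eqref{eq:slab} to each bar gives $|W*T_0|\le C\eta(1+H/\theta)$. Thus $H(t)\le C\theta+C\eta\int_0^t(1+H/\theta)$. It follows that $H\le C\theta$ and $|W*T_0|\le C\eta$.
\end{proof}

In particular, the height at time $t$ of any point of the $j$-th bar satisfies
\begin{equation}\label{eq:barheight}
-2\sigma-o(1)\le\frac{x_2-h_j}\theta-b_j-u\,\Phi\cdot(\chi_1+\chi_2-1)\le4\sigma+o(1),
\end{equation}
where $\Phi$ stands for a value of that function which is at least $c_0$.

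\begin{lem}\label{lem:plates}
Let $0\in\mathcal I$, and let $X(t)$ be a trajectory of the cloud $P_0$. Then
\begin{equation}\label{eq:lip}
|X_2(t)-X_2(t')|\le C_1|t-t'|+o(\theta).
\end{equation}
Moreover $\Psi(t)=0$ for $t\le t_1-\eps'\theta$ and for $t\ge t_2+\eps'\theta$. In particular $|X(t)-X(0)|=o(1)$ for $t\le(1-\eps')\theta$. If $0\notin\mathcal J$, this holds for all $t\le\tau$.
\end{lem}

\begin{proof}
Let $H(t)$ now be the largest vertical displacement of a point of the cloud. We use \eqref{eq:clouds}, \eqref{eq:v2P}, and \eqref{eq:slab} for each plate, to get
\[
|\dot X_2|\le C_0+C_0m^{d-1}\Big(1+\frac{2H}{\sigma\theta}\Big)+r_2 .
\]
Gronwall's lemma on $[0,\Theta\theta]$ bounds $H/\theta$ by a constant depending only on $C_0,m,\sigma,\Theta$. This gives \eqref{eq:lip} if $C_1$ is large in terms of these numbers. None of them depends on $u$, $\eps$ or $M$, so the choice of the parameters is not circular.

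Let $X$ belong to the $j$-th plate. The bars with index $i\ne j$ remain at heights $h_i+o(1)$, so they do not contribute to $\Psi$. We use \eqref{eq:barheight}, \eqref{eq:lip} and $|b_j|\le C_1$. For $t\le t_1-\eps'\theta$, the point $X(t)$ is higher than the whole $j$-th bar by at least
\[
\theta\,(c_0u-2C_1-4\sigma-o(1))\ge\theta .
\]
For $t\ge t_2+\eps'\theta$, it is lower than the whole bar by at least
\[
\theta\,(c_0u-C_1-C_1\Theta-3\sigma-o(1))\ge\theta .
\]
The remaining claims follow from Lemma \ref{lem:horizontal}(ii).
\end{proof}

We say that cloud $0$ \emph{stays} if all its trajectories satisfy $|X(t)-X(0)|\le1$ on $[0,\tau]$. We say that it \emph{leaves} if they all satisfy $X_1(t)\ge\Lambda^2$ on $[2\theta,\tau]$. For cloud $n$, the same terms refer to the datum $S^{-n}\rho_0$. By Lemma \ref{lem:plates}, a cloud without a driver stays.

\begin{prop}[The switch]\label{prop:switch}
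Assume that $n_+\ge1/\eta$, that $\{0,\dots,n_+\}\subset\mathcal I$, and that $0\in\mathcal J$.
\begin{itemize}
\item[(i)] If cloud $-1$ is present and stays, then cloud $0$ stays.
\item[(ii)] If cloud $-1$ is absent or leaves, then cloud $0$ leaves.
\end{itemize}
\end{prop}

\begin{proof}
Let $X(t)$ be a trajectory of the $j$-th plate. Put $t_0=(1-\eps)\theta$, and let
\[
J=\frac{1-\eta}\theta\int_0^{t_0}\sum_{n<0}W*P_n(X(t),t)\,dt\ \ge0
\]
be the lift produced by the smaller clouds, in units of $\theta$.

\smallskip\noindent\textbf{Step 1 - The height of the plate.}
We claim that
\begin{equation}\label{eq:plateheight}
J-\sigma\le\frac{X_2(t)-h_j}\theta-b_j\le J+2\sigma\qquad\text{for }t_0\le t\le(1+2\eps)\theta .
\end{equation}
Apply Lemma \ref{lem:plates} at each stage $0\le n\le n_+$. It shows that on $[0,t_0]$ the points of cloud $n$ move by $o(\Lambda^n)$. Consider the field at $X(t)$ of all plates of these clouds, except the plate containing $X$. We replace $X(t)$ by $z^j$, and each plate by a point mass at $\Lambda^nz^i$. By \eqref{eq:W}, the error is at most
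\[
\frac{C_0}m\Big(m^{-d}\sum_{i\ne j}|z^j-z^i|^{-d}+\sum_{n\ge1}(\Lambda/\Theta)^n\Big)\le C_0\frac{\log m}m ,
\]
where the last sum is absent in case (B). The terms $n>n_+$ in \eqref{eq:b} add up to $o(1)$. So this field differs from $b_j$ by at most $C_0\log m/m$.

By \eqref{eq:slab}, the plate containing $X$ contributes at most $C_0m^{-1}(1+2H/(\sigma\theta))$, with $H$ as in Lemma \ref{lem:plates}. All the other contributions are bounded by $C_0$. If $m\sigma\ge1$, Gronwall's lemma therefore gives $H\le C_0\theta$ on $[0,t_0]$. So the contribution of this plate is at most $C_0/(m\sigma)$. For $m$ large in terms of $\sigma$, \eqref{eq:v2P} now yields
\[
|X_2(t_0)-X_2(0)-b_jt_0-J\theta|\le\sigma\theta/4 .
\]
By \eqref{eq:lip}, replacing $X_2(t_0)$ by $X_2(t)$ and $b_jt_0$ by $b_j\theta$ costs at most $4C_1\eps\theta+o(\theta)=\sigma\theta/2+o(\theta)$. Since $0\le X_2(0)-h_j\le\sigma\theta$, this proves \eqref{eq:plateheight}.

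\smallskip\noindent\textbf{Step 2 - Proof of (i).}
Cloud $-1$ has mass $1/\gamma$. It remains within $C_0/\Lambda$ of the origin until the time $\tau/\Theta=\theta$. For large $\Lambda$, \eqref{eq:c0} and \eqref{eq:clouds} give
\[
J\ge(1-\eta)(1-\eps)\frac{2c_0}\gamma\ge6\sigma .
\]
For $t_0\le t\le t_2-\eps'\theta$ we have $\chi_2=0$. By \eqref{eq:barheight}, the $j$-th bar then lies below the height $h_j+\theta(b_j+4\sigma+o(1))$. By \eqref{eq:plateheight}, $X_2(t)\ge h_j+\theta(b_j+5\sigma)$. Hence $\Psi=0$ on this interval. In view of Lemma \ref{lem:plates}, $\Psi$ vanishes unless $|t-t_2|\le\eps'\theta$. Therefore
\[
|X(t)-X(0)|\le6M\eps'+o(1)\le1\qquad\text{on }[0,\tau].
\]

\smallskip\noindent\textbf{Step 3 - Proof of (ii).}
If cloud $-1$ is present, it lies in $\{x_1\ge\Lambda\}$ for $2\theta/\Theta\le t\le\theta$. Since $X(t)$ is close to $X(0)$ on $[0,t_0]$, \eqref{eq:W} and \eqref{eq:clouds} give, for large $\Lambda$,
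\[
J\le\frac{C_0}\gamma\Big(\frac1\Theta+\frac1\Lambda+\frac1\gamma\Big)\le\sigma .
\]
Let $t_1+\eps'\theta\le t\le t_2-\eps'\theta$. Consider a beam from $X(t)$ with $\omega$ near $e_1$, and a point $y$ on it with $|y_1+R|\le\ell/2$. Then $|y'-X'(t)|\le 4R\delta=o(\theta)$. Let $y^0$ be the initial point of the trajectory which passes through $y$ at time $t$.

By Lemmas \ref{lem:global} and \ref{lem:horizontal}(i), we have $|y^0_1+R|\le\ell$, $y^0_2=h_j+o(1)$ and $|(y^0)''-z''|_\infty\le2a$. We apply \eqref{eq:jump} to this trajectory, with $\chi_1=1$ and $\chi_2=0$. Together with \eqref{eq:plateheight}, this gives
\[
-\sigma-o(1)\le\frac{y_2^0-h_j}\theta-b_j+u\,\Phi(h_j,(y^0)'')\le3\sigma+o(1).
\]
So $y^0$ belongs to the $j$-th bar, and $T_0(y,t)\ge\eta/(2\theta)$ by \eqref{eq:density}. Thus the integral of $T_0$ over every such beam is at least $\eta\ell/(2\theta)$. Since $\zeta_+\ge1/2$ and $\omega_1\ge1/2$, we get $\Psi(t)\ge M/(8\theta)$.

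This holds on an interval of length at least $\eps\theta/3$, and $\Psi\ge0$ at all other times. For $t\ge2\theta$ we conclude that
\[
X_1(t)\ge X_1(0)+\frac{M\eps}{24}-o(1)\ge2\Lambda^2-C_0\ge\Lambda^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1 - A continuum of solutions.}
Let $\beta<d/p$, and assume (A) or (B). Fix a small $\eta$, a weight $g$ as in \eqref{eq:g}, an integer $n_+\ge1/\eta$, and a background $f$ satisfying \eqref{eq:f}. Since $\|S^n\mu\|_p=\Lambda^{n(d/p-\beta)}\|\mu\|_p$, the series
\[
\mu_*=\sum_{n\le n_+}S^nP+\sum_{n\le0}S^nD
\]
converges in $L^p$. Its sum has compact support. For $k\ge1$ and $\alpha\in[0,1]$, let $\rho^{k,\alpha}$ be the bounded solution with datum
\[
\rho_0^{k,\alpha}=S^{n_+}f+\sum_{n=-k}^{n_+}S^nP+\sum_{n=-k}^0S^nD+\alpha\,S^{-k-1}P .
\]
As $k\to\infty$, these data converge to $S^{n_+}f+\mu_*$ in $L^p$, uniformly in $\alpha$. They are admissible for $\alpha=0$ and $\alpha=1$.

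If $\alpha=1$, cloud $-k-1$ has no driver, so it stays. By Proposition \ref{prop:switch} and induction, the clouds $-k,\dots,0$ all stay. If $\alpha=0$, they all leave.

Choose a continuous function $0\le\phi\le1$ supported in $\{|x-z|\le3,\ 3/4\le x_2\le2\}$ and equal to $1$ on $\{|x-z|\le2,\ 0.9\le x_2\le1.1\}$. Only $P_0$ and a visible background can meet its support, and the latter has density at most $\eta$. Hence
\[
\int\phi\,\rho^{k,1}(2\theta)\ge1,\qquad\int\phi\,\rho^{k,0}(2\theta)\le\frac12 .
\]
For fixed $k$ the solutions are bounded uniformly in $\alpha$. By compactness and uniqueness (Propositions \ref{prop:compact} and \ref{prop:bounded}), the integral is continuous in $\alpha$. So for each $c\in[1/2,1]$ there is $\alpha_k$ for which it equals $c$.

By Proposition \ref{prop:compact}, a subsequence of $\rho^{k,\alpha_k}$ converges to a dissipative measure solution $\rho^c$ with datum $S^{n_+}f+\mu_*$, and $\int\phi\,\rho^c(2\theta)=c$. Solutions with different $c$ differ at time $2\theta$. By forward and backward uniqueness of bounded solutions, they differ at every positive time. The $L^p$ norms of the approximations do not increase, by \eqref{eq:density}, and this bound passes to the limit. Thus (a)--(c) hold, except for the normalisation of the mass.

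\smallskip\noindent\textbf{Step 2 - Density of the data.}
Let $f_0$ be a bounded, compactly supported probability density. After a translation, $\supp f_0\subset\{x_2\ge1\}$. In both cases (A) and (B), $f=S^jf_0$ satisfies \eqref{eq:f} for all large $j$. By Step 1 and \eqref{eq:scaling}, the datum
\[
f_0+S^{-n_+-j}\mu_*
\]
generates a continuum of solutions. As $j\to\infty$ it converges to $f_0$ in $L^1\cap L^p$. We normalise its mass, and the masses of its approximations, by \eqref{eq:scaling} with no change of length. This produces branching data which converge to $f_0$. Such $f_0$ are dense in $\mathcal D_p$, so $g\in\mathcal N_p$.

\smallskip\noindent\textbf{Step 3 - The sets of weights.}
For (ii), take $\beta\in(1,d/p)$ and any $g_0\in\G$. For small $\eta$, choose an even $\zeta$ as in \eqref{eq:g}. By case (A), $\mathcal N_p$ contains the ball of $\G$ with centre $(1-\eta)g_0+\eta\zeta$ and radius $\delta$. The centre is within $2\eta$ of $g_0$, and it is even if $g_0$ is even. The union of these open balls is the required set.

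For (i), take $\beta\in(0,d/p)$ and any $g_0\in\G_\Gamma$. Choose a unit vector $e_1\in\partial\Gamma$. A supporting hyperplane of $\Gamma$ at $e_1$ provides a unit vector $e_2\perp e_1$ with $\Gamma\subset\{x_2\ge0\}$. Since $\Gamma$ is the closure of its interior, there is $\zeta\in\G_\Gamma$ supported in $\{|\omega-e_1|\le\delta\}$. By case (B), $\mathcal N_p$ contains the ball of $\G_\Gamma$ with centre $(1-\eta)g_0+\eta\zeta$ and radius $\delta$. We conclude as before.
\end{proof}

\section{Deterministic particle approximation}\label{sec:DPA}

\begin{proof}[Proof of Theorem \ref{thm:DPA}]
Fix $k\ge1$, and measure distances between curves by $\sup_{t\le k}\mathcal W_1$. By (c), each $\rho^{(i)}$ is within $1/k$ of a bounded solution of mass one. By Proposition \ref{prop:bounded}, there is $\lambda^k\le1/k$ such that both bounded solutions are within $1/k$ of the solutions with kernel $V_g^{\lambda^k}$ and the same data.

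This kernel is bounded and Lipschitz. For such kernels the empirical measures in \eqref{eq:particles} are exact solutions, and solutions depend Lipschitz continuously on their data in $\mathcal W_1$, locally in time \cite{Do}. So there is $N_k$ such that, for all $N\ge N_k$, each of the two regularised solutions is within $1/k$ of a solution with $N$ particles. We may assume that $N_k$ is increasing. For $N_k\le N<N_{k+1}$, take $\lambda_N=\lambda^k$ and these particle configurations. Their distance from $\rho^{(1)}$ and $\rho^{(2)}$, respectively, is at most $3/k$.
\end{proof}

\appendix
\section{Some facts on bounded solutions}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
We follow the Lagrangian form of Yudovich's argument, as in \cite{MP}. Put $\kappa(s)=s(1+\log_+(1/s))$. Let $Y,\bar Y$ be maps with $\sup|Y-\bar Y|\le s$ which push $\rho_0$ forward to bounded densities, and let $|x-\bar x|\le s$. Then
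\begin{equation}\label{eq:loglip}
|V_g*(Y_\#\rho_0)(x)-V_g*(\bar Y_\#\rho_0)(\bar x)|\le C\kappa(s),
\end{equation}
where $C$ depends on $g$, on the mass and on the bound for the densities. Indeed, the labels $y$ with $|x-Y(y)|\le4s$ contribute at most $Cs$ to each term. For the other labels we use $|\nabla V_g(x)|\le C|x|^{-d}$.

The equation with the Lipschitz kernel $V_g^\lambda$ has a global solution $\rho^\lambda$ with flow $X^\lambda$. The divergence of its velocity is $\varphi_\lambda*\rho^\lambda\ge0$, so $\rho^\lambda\le\|\rho_0\|_\infty$. By \eqref{eq:loglip}, the function $\Delta(t)=\sup|X_t^\lambda-X_t^{\lambda'}|$ satisfies
\[
\Delta(t)\le C\int_0^t\kappa(\Delta+\lambda+\lambda').
\]
By Osgood's lemma, $X^\lambda$ converges uniformly, locally in time, to a map $X$. This map is the flow of the log-Lipschitz field $v=V_g*\rho$, where $\rho(t)=(X_t)_\#\rho_0$.

Every nonnegative bounded weak solution is transported by the flow of its own log-Lipschitz velocity, by the superposition principle \cite[Theorem 8.2.1]{AGS}. So the same estimate gives uniqueness, in both directions of time.

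By the Calder\'on--Zygmund theorem, $\nabla v\in L^\infty_tL^2_x$, and $\dive v=\rho$ is bounded. By \cite{DL}, $X_t$ and its inverse preserve null sets, and $(X_t)_\#f$ has density $f(x)/\mathsf J(x,t)$ at $X_t(x)$ for almost every $x$, where
\[
\mathsf J(x,t)=\exp\int_0^t\rho(X_s(x),s)\,ds .
\]
Taking $f=\rho_0$ gives $\partial_t\mathsf J=\rho_0$, which proves \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
By \eqref{eq:density}, the solutions $\rho^k$ satisfy \eqref{eq:smoothing}. By \eqref{eq:interp}, their velocities are bounded by the integrable function $Ct^{1/d-1}$. Hence the supports are locally uniformly bounded and the curves $\rho^k$ are equicontinuous. The Arzel\`a--Ascoli theorem gives a limit $\rho$, which satisfies \eqref{eq:smoothing} and $\rho(0)=\rho_0$. For each $t>0$, $\rho^k(t)\to\rho(t)$ weakly-$*$ in $L^\infty$. Since $V_g\in L^1_{\rm loc}$, the velocities converge locally uniformly in $x$. We pass to the limit in the weak formulation by dominated convergence in time.
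\end{proof}

\end{document}
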